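\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\mathrm{card}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

\title{The optimal degree exponent for basic closed semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a real closed field, and let $S\subset\R^n$, $n\ge2$, be defined by finitely many non-strict polynomial inequalities whose degrees add up to $\delta$. By the theorem of Br\"ocker and Scheiderer, $S$ can be defined by $n(n+1)/2$ such inequalities. We prove that for fixed $n$ the degree needed for this is $\delta^{\,n-1+o(1)}$ in the worst case. If the number of given inequalities is fixed as well, our upper and lower bounds differ by a factor $O(\log\delta)$. The lower bound also gives sets defined by $n(n+1)/2+1$ inequalities of degree at most $5$ for which saving one inequality requires degree $2^{n-1}$. The growth of the exponent with $n$ disappears if a constant factor more inequalities are allowed: a set given by $s$ inequalities can be defined by $2n^2$ inequalities of degree $O_n(s\delta^2)$.
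\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\R$ be a real closed field and let $n\ge2$. A subset of $\R^n$ is \emph{basic closed} if it has the form
\[
S=\{x\in\R^n\mid f_1(x)\ge0,\dots,f_s(x)\ge0\},\qquad f_i\in\R[X_1,\dots,X_n].
\]
We study the problem of rewriting such a description with a number of inequalities depending only on $n$, while keeping the degrees as small as possible.

The number of inequalities is well understood. By a theorem of Br\"ocker and Scheiderer \cite{Br,Sch}, $n(n+1)/2$ inequalities always suffice, and Scheiderer showed that fewer do not. For strict inequalities the corresponding number is $n$. Other proofs and generalizations can be found in \cite{Mahe,ABR,Mar,BCR}.

Much less is known about the degrees, because these proofs are not constructive (see the discussion in \cite{GH,Av}). Upper bounds in the general case were considered by Bur\'esi and Mah\'e \cite{BM}, a paper we know through \cite{GH}. For polyhedra and some other special sets there are constructions by Gr\"otschel and Henk \cite{GH}, Bosse, Gr\"otschel and Henk \cite{BGH}, Averkov \cite{Av}, and Averkov and Br\"ocker \cite{AB}. The degrees they produce depend on metric properties of the set. In the other direction, each hypersurface bounding $S$ must lie in the zero set of one of the new polynomials. This gives a lower bound that is linear in the sum of the original degrees (cf.\ \cite[Proposition 2.1]{GH}). We have found in the literature neither a superlinear lower bound nor a polynomial upper bound in fixed dimension.

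\begin{definition}
We denote by $\beta(n,\delta)$ the least $D$ such that every basic closed subset of $\R^n$, given by polynomials whose degrees add up to at most $\delta$, can be defined by $n(n+1)/2$ non-strict inequalities of degree at most $D$.
\end{definition}

Our main results are the following two theorems. Logarithms are natural.

\begin{theorem}\label{thm:upper}
Let $S\subset\R^n$ be defined by $f_1\ge0,\dots,f_s\ge0$, where $\sum_i\deg f_i\le\delta$ and $\delta\ge3$. Then $S$ can be defined by $n(n+1)/2$ non-strict inequalities of degree at most
\[
\delta^{\,n-1}\cdot\min\Big\{C(n,s)\log\delta,\ \exp\big(C(n)(\log\log\delta)^2\big)\Big\},
\]
where the constants depend only on the indicated parameters.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every even $d\ge2$ there is a set $S\subset\R^n$, defined by $n(n+1)/2+1$ non-strict inequalities with integer coefficients and of degree at most $d+3$, such that every description of $S$ by $n(n+1)/2$ non-strict inequalities uses a polynomial of degree at least $d^{\,n-1}$.
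\end{theorem}

\begin{corollary}
For fixed $n\ge2$, $\beta(n,\delta)=\delta^{\,n-1+o(1)}$ as $\delta\to\infty$.
\end{corollary}

With a constant factor more inequalities, the exponent can be brought arbitrarily close to $1$.

\begin{theorem}\label{thm:more}
Let $S$ be as in Theorem~\ref{thm:upper} and let $L>n$ be an integer. Then $S$ can be defined by $nL$ non-strict inequalities of degree at most $C(n,L)\,s\,\delta^{L/(L-n)}$.
\end{theorem}

We do not estimate the constants, which come from Lemma~\ref{lem:universal}. We also do not know whether the factor $\log\delta$ is needed.

There is a natural plan for proving Theorem~\ref{thm:upper}. Cutting repeatedly by the hypersurfaces $f_i=0$ gives varieties $Z_n\supset Z_{n-1}\supset\cdots\supset Z_1$, with $Z_p$ of dimension $p$ and of degree at most $\delta^{n-p}$. One would like to spend $p$ inequalities on $Z_p\setminus Z_{p-1}$. The Tsen--Lang theorem \cite{Lang}, used as in Pfister's work \cite{Pf}, provides such inequalities over the function field of each component. However, they are valid only outside an exceptional subvariety, which must be added to the next layer. On a component of degree $\Delta$ the natural bound for the degree of this subvariety is of order at least $\Delta^2$, and repeated squaring is far too costly. So we need inequalities that have no exceptional set, even at the singular points of $Z_p$. We obtain them as follows.

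\begin{enumerate}
\item As in Mah\'e's proof \cite{Mahe}, we first look for a positive function represented by the pure part of a Pfister form. The nonnegative functions of this kind and of bounded degree form a convex cone, and one element $w$ of the cone dominates all the others.
\item We apply the Tsen--Lang count modulo the ideals of forms dominated by powers of $w$. This forces their Hilbert functions to grow faster than two inequalities for multiplicities permit, unless $w$ is positive where we need it to be.
\item Removing the inequalities one at a time would multiply the degree by $\Delta$ at each step. Instead we construct $w$ for every $p+1$ of the given polynomials, and substitute the results into universal polynomials obtained from the theory of fans. The factor $\Delta$ is then paid only once.
\item On the curve $Z_1$ even one such factor is too much. There the exceptional set is finite, and we remove it by interpolation.
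\end{enumerate}

For Theorem~\ref{thm:lower} we start from a flag of the kind used in Scheiderer's examples \cite{Sch}. We bend it so that its last member is a curve meeting a line in $d^{n-1}$ points.

Section~\ref{sec:forms} fixes notation and states two lemmas on Hilbert functions. Section~\ref{sec:pure} carries out (1) and (2), Section~\ref{sec:ineq} carries out (3), and Section~\ref{sec:curves} carries out (4). The example is in Section~\ref{sec:example}, and the theorems are proved in Section~\ref{sec:layers}. The Annex (Section~\ref{sec:annex}) contains the proofs of the two lemmas.

\section{Forms and Hilbert functions}\label{sec:forms}

In this section we set up the projective framework. We work over $\RR$ until Section~\ref{subsec:proofs}.

\subsection{Even forms and varieties}

\begin{notation}
Forms are homogeneous polynomials in $X_0,\dots,X_n$. They are real unless stated otherwise, and we evaluate them on the unit sphere $\Sp\subset\RR^{n+1}$. An \emph{even form} is a form of even degree. Multiplication by $\sum X_i^2$ does not change its values, so any polynomial in even forms is again regarded as an even form.

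A \emph{variety} is a reduced algebraic subset $V\subset\PP^n(\CC)$ of pure dimension that is stable under complex conjugation. Its degree is the sum of the degrees of its complex irreducible components. We write $V_\Sp$ for the set of points of $\Sp$ that represent points of $V$.
\end{notation}

Recall that a variety of degree $\Delta$ is the common zero set of the forms of degree $\Delta$ vanishing on it. This is seen by taking cones over it.

\subsection{Ideals of dominated forms}

For a homogeneous ideal $J\subset\RR[X_0,\dots,X_n]$, let $H_J(D)$ be the codimension of $J_D$ in the space of forms of degree $D$. When $J$ is the ideal of a variety or of a subset of $\Sp$, we use that set as the subscript. The first lemma is a weak form of Macaulay's growth theorem.

\begin{lemma}\label{lem:mac}
If $1\le D'\le D$, then $H_J(D)\le(D/D')^nH_J(D')$.
\end{lemma}

\begin{definition}
Let $U\subset\Sp$ and let $\omega:U\to[0,\infty)$ be any function. The forms $q$ such that $|q|\le C\omega$ on $U$, for some constant $C$ depending on $q$, are the homogeneous elements of an ideal $J(\omega)$. We put $h(D,\omega)=H_{J(\omega)}(D)$.
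\end{definition}

\begin{lemma}\label{lem:power}
Let $U\subset V_\Sp$, where $V$ is a variety of dimension $p$ and degree $\Delta$. Then $h(D,\omega)$ is nondecreasing in $D$, and for all integers $K,D\ge1$,
\[
h(KD,\omega^K)\le\gamma_n\,\Delta\,K^p\,h(D,\omega),\qquad\gamma_n=4^{n+1}(n+1)!.
\]
\end{lemma}

Both lemmas are proved in the Annex.

\section{Positive pure combinations}\label{sec:pure}

In this section we show that $p+1$ forms on a variety of dimension $p$ always satisfy an inequality of a special shape, with controlled degrees.

\begin{notation}\label{not:pure}
Let $1\le p\le n$, let $d\ge2$ be even, and let $b_0,\dots,b_p$ be even forms of degree at most $d$ with $|b_i|\le1$ on $\Sp$. Put
\[
B=b_0\cdots b_p,\qquad c_\alpha=\prod_{i\in\alpha}b_i\quad(\alpha\subset\{0,\dots,p\}).
\]
We regard all of these as forms of degree $E=(p+1)d$. On $\Sp$ we have $|B|\le|c_\alpha|\le1$.
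\end{notation}

\begin{definition}
A \emph{pure combination of order at most $N$} is a sum $\sum_{\alpha\ne\emptyset}c_\alpha\lambda_\alpha$ whose \emph{coefficients} $\lambda_\alpha$ are even forms of degree at most $N$ that are nonnegative on $\Sp$.
\end{definition}

If $\alpha\ne\beta$ and $\lambda\ge0$, then $c_\alpha c_\beta\lambda=c_{\alpha\triangle\beta}\,c_{\alpha\cap\beta}^2\lambda$ is a pure combination.

\subsection{Nearly isotropic vectors}

\begin{lemma}\label{lem:theta}
Let $v_\alpha$, $\alpha\subset\{0,\dots,p\}$, be complex forms of degree $D$, and put
\[
e=\sum_\alpha c_\alpha v_\alpha^2,\qquad M=B^6\Big(\sum_\alpha|v_\alpha|^2\Big)^2.
\]
There are constants $c,C>0$ and a pure combination $\Theta$ of order at most $4D+6E$ such that $\Theta\ge cM-C|e|^2$ on $\Sp$.
\end{lemma}

\begin{proof}
Put $z_\alpha=c_\alpha|v_\alpha|^2$ and $\tau=\sum_\alpha z_\alpha$. The function
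\[
\tau^2-|e|^2=2\sum_{\alpha\ne\beta}c_\alpha c_\beta\,\big(\operatorname{Im}(v_\alpha\overline{v_\beta})\big)^2
\]
is a pure combination. For $\alpha\ne\beta$ let $y_{\alpha\beta}=c_\alpha c_\beta(z_\alpha+z_\beta)$. Then
\begin{align*}
y_{\alpha\beta}^2+y_{\alpha\beta}\tau
={}&c_\alpha c_\beta(1+c_\alpha c_\beta)(z_\alpha+z_\beta)^2\\
&+\sum_{\gamma\ne\alpha,\beta}\big(c_\beta c_\gamma\,c_\alpha^2|v_\alpha|^2+c_\alpha c_\gamma\,c_\beta^2|v_\beta|^2\big)|v_\gamma|^2
\end{align*}
is a pure combination too, since $1+c_\alpha c_\beta\ge0$. Both have order at most $4D+6E$. Let
\[
\Theta=\sum_{\alpha\ne\beta}\big(y_{\alpha\beta}^2+y_{\alpha\beta}\tau+\tau^2-|e|^2\big)
\ \ge\ \sum_{\alpha\ne\beta}\big(\tfrac34y_{\alpha\beta}^2-|e|^2\big).
\]
There are at least three indices, and $2z_\alpha=(z_\alpha+z_\beta)+(z_\alpha+z_\gamma)-(z_\beta+z_\gamma)$. Hence
\[
\max_{\alpha\ne\beta}|y_{\alpha\beta}|\ge\tfrac23B^2\max_\alpha|z_\alpha|\ge\tfrac23|B|^3\max_\alpha|v_\alpha|^2,
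\]
and the lemma follows.
\end{proof}

\subsection{Arbitrary varieties}

The next proposition is the key step of the upper bound.

\begin{proposition}\label{prop:pure}
Let $V$ be a variety of dimension $p$ and degree $\Delta$. There are an even integer $a\le C(n)\Delta\log d$, a number $\eps>0$, and a pure combination of order at most $C(n)\Delta d\log d$ that is positive on
\[
U=\{x\in V_\Sp\mid B(x)\ne0\}
\]
and whose coefficients are all at least $\eps B^a$ on $\Sp$.
\end{proposition}

\begin{proof}
Let $K=2^\kappa$ be the least power of $2$ with $K\ge2^{n+1}\gamma_n\Delta$. Let $t$ be the least integer with $2^t>\binom{E+n}{n}$, and put $N=(12t+14)KE$. Thus $K=O_n(\Delta)$ and $t=O_n(\log d)$.

Let $\mathcal W$ be the convex cone of pure combinations of order at most $N$ that are nonnegative on $U$. Its linear span has finite dimension. Choose a basis of the span inside $\mathcal W$, and let $w\in\mathcal W$ be the sum of its elements. Then
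\begin{equation}\label{eq:dom}
\text{for every $w'\in\mathcal W$ there is $C$ such that $w'\le Cw$ on $U$.}
\end{equation}
For even $a\ge0$ and $0\le j\le\kappa$ put
\[
\omega_a=(w/B^a)^{1/(4K)},\qquad D_j=(2^{j+1}-1)E,\qquad k_j=K/2^j.
\]
Let $J_j(a)$ be the part of degree $D_j$ of $J(\omega_a^{2^j})$, and let $h_j(a)$ be its codimension. A form $q$ of degree $D_j$ lies in $J_j(a)$ if and only if $B^a|q|^{4k_j}\le Cw$ on $U$ for some $C$. In particular $h_j(a)$ is nonincreasing in $a$.

\smallskip
\noindent\textbf{Step 1.} We prove that, for $j<\kappa$ and even $a\le12Kt$,
\begin{equation}\label{eq:step}
h_{j+1}(a)\ge2^{p+1}\,h_j(a+6k_j).
\end{equation}
Suppose not. Let $Q$ be a complement of $J_j(a+6k_j)$ in the space of forms of degree $D_j$. We look for $2^{p+1}$ forms $v_\alpha\in Q\otimes\CC$ such that
\[
e=\sum_\alpha c_\alpha v_\alpha^2\in J_{j+1}(a)\otimes\CC.
\]
The degrees match, since $2D_j+E=D_{j+1}$. This is a system of $h_{j+1}(a)$ homogeneous quadratic equations in a larger number of complex unknowns, so it has a nonzero solution.

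Take $M$ and $\Theta$ from Lemma~\ref{lem:theta}, and write $k=k_j$. By the choice of $v$ we have $B^a|e|^{2k}\le C_1w$ on $U$. By Young's inequality,
\[
M^{k-1}\Theta\ge\tfrac c2M^k-C_2|e|^{2k}.
\]
Therefore
\[
w'=B^aM^{k-1}\Theta+C_1C_2w\ \ge\ \tfrac c2B^aM^k\ \ge\ 0\qquad\text{on }U.
\]
The first summand of $w'$ is a pure combination of order at most
\[
aE+k(4D_j+6E)\le12tKE+14KE=N.
\]
So $w'\in\mathcal W$, and \eqref{eq:dom} gives $B^{a+6k}|v_\alpha|^{4k}\le Cw$ on $U$ for every $\alpha$. The real and imaginary parts of $v_\alpha$ then lie in $Q\cap J_j(a+6k)=0$. This contradiction proves \eqref{eq:step}.

\smallskip
\noindent\textbf{Step 2.} Let $a\le12K(t-1)$ be even. Since $\sum_{j<\kappa}6k_j<12K$, repeated use of \eqref{eq:step} gives
\[
h_\kappa(a)\ge K^{p+1}h_0(a+12K).
\]
On the other hand, by Lemmas~\ref{lem:mac} and \ref{lem:power},
\[
h_\kappa(a)\le h(2KE,\omega_a^K)\le2^n\gamma_n\Delta K^p\,h(E,\omega_a)\le\tfrac12K^{p+1}h_0(a).
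\]
Hence $h_0(a+12K)\le\frac12h_0(a)$.

Since $h_0(0)<2^t$, it follows that $h_0(a)=0$ for $a=12Kt$. In particular $(\sum X_i^2)^{E/2}\in J_0(a)$, which means that $B^a\le Cw$ on $U$. Now add $\eps B^a$ to every coefficient of $w$. For small $\eps>0$ the result is still positive on $U$.
\end{proof}

\subsection{Irreducible curves}

On a curve a smaller degree suffices if finitely many exceptions are allowed.

\begin{proposition}\label{prop:purecurve}
Let $p=1$, and let $V$ be a variety of dimension $1$ and degree $\Delta$ that is irreducible over $\CC$. Suppose that $B$ does not vanish identically on $V$. Then there is a pure combination of order $O(\Delta+d)$ that is positive, together with its coefficients, at all but finitely many points of $V_\Sp$.
\end{proposition}

\begin{proof}
B\'ezout's theorem gives $H_V(D)\le\Delta D+1$. A general linear projection maps $V$ onto a plane curve of degree $\Delta$, so $H_V(D)\ge\Delta(D-\Delta)$ for $D\ge\Delta$. For $D=2\Delta+E$ it follows that $4H_V(D)>H_V(2D+E)$.

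Counting equations and unknowns as above, we find four complex forms $v_\alpha$ of degree $D$, not all zero on $V$, such that $e=0$ on $V$. Lemma~\ref{lem:theta} gives $\Theta\ge cM$ on $V_\Sp$, and $M$ has finitely many zeros on $V_\Sp$. Add $\eps M$ to every coefficient of $\Theta$, with $\eps>0$ small.
\end{proof}

\section{From pure combinations to inequalities}\label{sec:ineq}

We now turn the results of Section~\ref{sec:pure} into descriptions by $p$ inequalities.

\subsection{Universal polynomials}

A \emph{fan} in the real spectrum $\operatorname{Sper}A$ of a ring $A$ is a nonempty set $\Phi$ of orderings of one residue field of $A$ such that the product of any three members, as sign functions, is again a member. We use the following case of the generation formula \cite[Theorem V.1.4]{ABR}, applied to the space of signs $\mathcal X$ below (see also \cite[Chapter 7]{Mar}).

\begin{theorem}\label{thm:gen}
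Let $A$ be a commutative ring, let $t_1,\dots,t_l,y_1,\dots,y_k\in A$, and put
\[
\mathcal X=\{t_1>0,\dots,t_l>0\}\subset\operatorname{Sper}A,\qquad
\mathcal C=\mathcal X\cap\{y_1>0,\dots,y_k>0\}.
\]
Let $p\ge1$. Suppose that $\card(\Phi)$ divides $2^p\card(\Phi\cap\mathcal C)$ for every finite fan $\Phi\subset\mathcal X$. Then $\mathcal C=\mathcal X\cap\{g_1>0,\dots,g_p>0\}$ for some $g_1,\dots,g_p\in A$.
\end{theorem}

\begin{notation}
Let $k,p\ge1$. Take variables $Y_1,\dots,Y_k$. For every $I\subset\{1,\dots,k\}$ with $p+1$ elements and every nonempty $\alpha\subset I$, take a variable $\Lambda_{I,\alpha}$. Let $\Pi$ be the product of all these variables, and put
\[
W_I=\sum_{\emptyset\ne\alpha\subset I}\Lambda_{I,\alpha}\prod_{i\in\alpha}Y_i.
\]
Let $\Omega$ be the set of real points at which $\Pi\ne0$ and all $\Lambda_{I,\alpha}$ and $W_I$ are positive.
\end{notation}

\begin{lemma}\label{lem:universal}
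There are an integer $r\ge1$ and polynomials $G_1,\dots,G_p\in\RR[Y,\Lambda]$, depending only on $k$ and $p$, such that:
\begin{enumerate}
\item $G_j\ge\Pi^r$ for all $j$ whenever all variables lie in $[0,1]$;
\item at every point of $\Omega$ where some $Y_i$ is negative, some $G_j$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\RR[Y,\Lambda][1/\Pi]$. Let $\mathcal X$ be defined by the positivity of all $\Lambda_{I,\alpha}$ and $W_I$, and let $\mathcal C\subset\mathcal X$ be defined by the positivity of all $Y_i$.

Let $\Phi\subset\mathcal X$ be a finite fan containing a point $\sigma_0$ of $\mathcal C$. Under the operation $(\sigma,\sigma')\mapsto\sigma\sigma'\sigma_0$ it is a group of exponent at most $2$. The sign of any element that is positive at $\sigma_0$ is a character of this group. If two such elements have nontrivial characters, then so does their sum. Indeed, a group is not the union of two proper subgroups, so both elements are negative at some common point of $\Phi$.

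Suppose that the characters of the $Y_i$, $i\in I$, are independent for some $I$ with $p+1$ elements. Then every term of $W_I$ has a nontrivial character, and hence so does $W_I$. This contradicts $\Phi\subset\mathcal X$. So the characters of $Y_1,\dots,Y_k$ generate a group of order at most $2^p$. Their common kernel is $\Phi\cap\mathcal C$, and the hypothesis of Theorem~\ref{thm:gen} holds.

After multiplying by an even power of $\Pi$, we obtain polynomials $g_1,\dots,g_p$ that are all positive at a point of $\Omega$ if and only if all $Y_i$ are positive there. The open positive orthant lies in $\Omega$. So on the closed unit cube each $g_j$ is nonnegative and vanishes only where $\Pi$ does. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there are $C>0$ and an even $r\ge2$ such that $Cg_j\ge2\Pi^r$ on the cube for all $j$. Take $G_j=Cg_j-\Pi^r$.
\end{proof}

\subsection{Reduction of a short list}

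\begin{definition}
For a nonempty finite list $f$ of even forms, let $\min f$ be their pointwise minimum. A list $g$ \emph{reduces $f$ on $U\subset\Sp$ with exponent $r\ge1$} if:
\begin{enumerate}
\item for some $\eps>0$, $\min g\ge\eps(\min f)^r$ at every point of $\Sp$ where $\min f\ge0$;
\item $\min g\le0$ at every point of $U$ where $\min f\le0$.
\end{enumerate}
\end{definition}

The exponent can always be increased. Reductions on $U$ can be composed, and the exponents multiply. If $g$ reduces $f$ and $g'$ reduces $f'$, both with exponent $r$, then the concatenation $(g,g')$ reduces $(f,f')$ with exponent $r$.

\begin{proposition}\label{prop:short}
Let $V$ be a variety of dimension $p\ge1$ and degree $\Delta$. Let $f$ be a list of $k$ even forms of degree at most $d$, where $d\ge2$. Then some list of $p$ even forms of degree at most $C(n,k)\Delta d\log d$ reduces $f$ on $V_\Sp$ with exponent at most $C(n,k)\Delta\log d$.
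\end{proposition}

\begin{proof}
We may assume that $d$ is even and $|f_i|\le1$. Put $F=\prod f_i$. For every $I$ with $p+1$ elements, apply Proposition~\ref{prop:pure} to $(f_i)_{i\in I}$. Call the coefficients $\lambda_{I,\alpha}$, and scale them by a common positive constant so that they are at most $1$. Let $g_j=F^2G_j(f,\lambda)$. The degree bound is clear.

Where $\min f\ge0$, we have $\lambda_{I,\alpha}\ge\eps(\min f)^{(p+1)a}$ with $a=O_n(\Delta\log d)$. So Part (1) of Lemma~\ref{lem:universal} gives the first condition of the definition.

Let $x\in V_\Sp$ with $\min f(x)\le0$. If $F(x)=0$, then all $g_j$ vanish at $x$. Otherwise $(f(x),\lambda(x))\in\Omega$, and Part (2) of the lemma applies.
\end{proof}

\subsection{Reduction of an arbitrary list}

\begin{notation}\label{not:main}
From now on, except in Section~\ref{sec:example}, $f_1,\dots,f_s$ are even forms with $|f_i|\le1$ and $\sum\deg f_i\le\delta$, where $\delta\ge3$. We put
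\[
F=f_1\cdots f_s,\qquad S=\{x\in\Sp\mid f_1(x)\ge0,\dots,f_s(x)\ge0\}.
\]
A statement containing the symbol $\ell$ is asserted for each of the two choices
\[
\ell=C(n,s)\log\delta\qquad\text{and}\qquad\ell=\exp\big(C(n)(\log\log\delta)^2\big).
\]
The constants may increase from one occurrence to the next.
\end{notation}

\begin{proposition}\label{prop:variety}
Let $V$ be a variety of dimension $p\ge1$ and degree $\Delta$. There are even forms $g_1,\dots,g_p$ of degree at most $\Delta\delta\ell$ that are nonnegative on $S$ and satisfy $\min g<0$ at every point of $V_\Sp\setminus S$ where $F\ne0$.
\end{proposition}

\begin{proof}
It is enough to find $p$ even forms $g_j$ of degree at most $\Delta\delta\ell$, and an even $r\le\Delta\ell$, such that $\min g\ge\eps F^r$ on $S$ and $\min g\le0$ on $V_\Sp\setminus S$. The forms $g_j-\eps F^r$ then have the required properties. For the first choice of $\ell$ this follows from Proposition~\ref{prop:short}, since $\min f\ge F$ on $S$.

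For the second choice we begin by shortening the list with random parity checks. Milnor's bound \cite{Mil}, applied to $\{(x,t)\in\Sp\times\RR\mid tF(x)=1\}$, shows that $f$ takes at most $(2\delta+1)^{n+2}$ sign vectors on $\{F\ne0\}$. Let $m=2^un$, with $u\ge0$ the least integer such that $2^m>(2\delta+1)^{n+2}$. Then $u=O(\log\log\delta)$.

Choose subsets $A_1,\dots,A_m\subset\{1,\dots,s\}$ independently and uniformly. For a fixed sign vector with a negative entry, all the products $\prod_{i\in A_j}f_i$ are positive with probability $2^{-m}$. So for some choice of the subsets this happens for none of the sign vectors taken by $f$ that have a negative entry. The forms
\[
f'_j=F^2\prod_{i\in A_j}f_i\qquad(1\le j\le m)
\]
have degree at most $d_0=3\delta$. They satisfy $\min f'\ge F^3$ on $S$ and $\min f'\le0$ outside $S$.

Split $f'$ into groups of $2n$ forms, and replace each group by $n$ forms using Proposition~\ref{prop:short} for the variety $\PP^n(\CC)$. After $u$ such rounds $n$ forms remain. Put $d_{i+1}=C(n,2n)\,d_i\log d_i$. The final list has degrees at most $d_u$, and it reduces $f'$ on $\Sp$ with exponent at most $d_u/d_0$.

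We have $\log d_{i+1}=O_n(\log d_i)$, so $\log\log d_i=O_n(\log\log\delta)$ for all $i\le u$. Therefore
\[
\log(d_u/d_0)=O_n\big((\log\log\delta)^2\big).
\]
A last application of Proposition~\ref{prop:short}, on $V$ and with $k=n$, gives the forms $g_j$.
\end{proof}

\section{One inequality on a curve}\label{sec:curves}

For curves we need a bound that is additive in $\Delta$, and we must also treat the points where $F$ vanishes. We keep Notation~\ref{not:main}.

\begin{proposition}\label{prop:curve}
Let $Z$ be a variety of dimension $1$ and degree $\Delta$. There is an even form of degree $O_n(\Delta+\delta\ell)$ that is nonnegative on $S$ and negative on $U=Z_\Sp\setminus S$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct an even form $g_0$ of degree $O_n(\Delta+\delta\ell)$ that is nonnegative on $S$, is nonpositive on $U$, and vanishes identically on no complex component of $Z$.

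Let $V$ be a component of $Z$ over $\RR$. If $V_\Sp\setminus S$ is finite, put $g_V=1$. Otherwise $V$ is irreducible over $\CC$. In that case apply Proposition~\ref{prop:variety}, for the variety $\PP^n(\CC)$, to those $f_i$ that do not vanish identically on $V$. Of the $n$ resulting forms keep those that do not vanish identically on $V$. They are nonnegative on $S$, and their minimum is negative at all but finitely many points of $V_\Sp\setminus S$.

Scale these forms to have absolute value at most $1$, and apply Proposition~\ref{prop:purecurve} to each pair of them. Substitute the forms and the rescaled coefficients into the polynomial $G_1$ of Lemma~\ref{lem:universal}, for $p=1$. We obtain an even form $g_V$ of degree $O_n(\Delta+\delta\ell)$. It is nonnegative on $S$ and negative at all but finitely many points of $V_\Sp\setminus S$.

Let $h_V$ be a form of degree at most $\Delta$ that vanishes on the other components of $Z$ but not on $V$. Let $u$ be a form of degree at most $\Delta$ that vanishes at the singular points of $Z$ but on no component. To obtain $u$, map $Z$ finitely and birationally onto a plane curve by a general linear projection, and pull back a general directional derivative of the reduced equation of that curve. Put
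\[
g_0=u^2\sum_Vh_V^2\,g_V.
\]
This form is nonnegative on $S$, vanishes on no component, and is negative on $U$ outside a finite set. It vanishes at the points of $U$ that are singular on $Z$. The other points of $U$ are not isolated in $U$, so $g_0\le0$ there by continuity.

\smallskip
\noindent\textbf{Step 2.} We remove the finitely many zeros of $g_0$ in $U$.

Regard $g_0$ as a form of even degree $N\ge\Delta$, with $N=O_n(\Delta+\delta\ell)$. The forms of degree $N$ vanishing on $Z$ have no other common zero. Hence $n-1$ general ones, $P_1,\dots,P_{n-1}$, define a curve. For one more general such form $P$, the form $P_n=g_0+P$ vanishes on no component of this curve. So $P_1,\dots,P_n$ define a finite complete intersection scheme $\Sigma$. By the Koszul complex, the forms of degree $nN$ map onto $H^0(\Sigma,\mathcal O_\Sigma(nN))$.

Let $x\in U$ be a zero of $g_0$, and choose $i$ with $f_i(x)<0$. By this surjectivity there is a form $q$ of degree $nN$ such that $q(x)\ne0$ and $q$ belongs locally to the ideal $(P_1,\dots,P_n)$ at every other point of projective space. Near every point of $Z_\Sp$ other than $\pm x$ we thus have $|q|\le C|g_0|$ on $Z_\Sp$.

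The set $Z_\Sp\cap\{f_i\ge0\}$ is compact and avoids $\pm x$. So $f_iq^2\le C_x|g_0|$ on this set, for some $C_x>0$. Consequently
\[
g_x=C_xg_0+f_iq^2
\]
is nonpositive on $U$. It is negative at $x$ and nonnegative on $S$. The form $g_0+\sum_xg_x$ proves the proposition.
\end{proof}

\section{A set requiring large degree}\label{sec:example}

In this section we work in affine space and construct the set of Theorem~\ref{thm:lower}.

\subsection{A local count}

The following is the usual fan argument, written in elementary terms.

\begin{lemma}\label{lem:local}
Let $g_1,\dots,g_m\in\RR[\xi_1,\dots,\xi_p]$. Suppose that near the origin the set $\{g_1\ge0,\dots,g_m\ge0\}$ coincides with
\[
\{\xi_p\ge0,\ \xi_p\xi_1\ge0,\dots,\xi_p\xi_{p-1}\ge0\}.
\]
Then at least $p$ of the $g_i$ are nonzero and divisible by $\xi_p$.
\end{lemma}

\begin{proof}
Let $N$ exceed all the degrees, and give $\xi_j$ the weight $N^j$. Each nonzero $g_i$ has a unique term $a_i\xi^{\nu_i}$ of least weight. For $\sigma\in\{\pm1\}^p$ and small $t>0$, the sign of $g_i$ at the point $(\sigma_jt^{N^j})_j$ is that of $a_i\sigma^{\nu_i}$. This point lies in the set if and only if $\sigma=(1,\dots,1)$. Hence all $a_i$ are positive and the vectors $\nu_i$ span $(\mathbb Z/2)^p$. So at least $p$ of them are nonzero modulo $2$.

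If $g_i$ is not divisible by $\xi_p$, then $a_i\xi^{\nu_i}$ is also the term of least weight of the restriction of $g_i$ to $\xi_p=0$. This restriction is nonnegative near the origin, so $\nu_i\equiv0\pmod2$.
\end{proof}

\subsection{The construction}

\begin{notation}\label{not:example}
Let $d\ge2$ be even, and let $T$ be the Chebyshev polynomial of degree $d$. On $\{X_n\ne0\}\subset\RR^n$ put
\[
u_1=X_1,\qquad u_j=X_j/X_n\quad(1<j<n),\qquad u_n=X_n,
\]
and let $e_p=u_p-T(u_{p-1})$ for $2\le p\le n$. Define integers by $a_{p,1}=p$ and $a_{p,j}=T(a_{p,j-1})+1$. Consider the functions
\begin{equation}\label{eq:list}
X_1+2,\qquad X_n,\qquad e_p,\qquad e_p\,(u_j-a_{p,j})\qquad(2\le p\le n,\ 1\le j<p).
\end{equation}
Multiply each of them by the least nonnegative even power of $X_n$ that makes it a polynomial. Let $S_d\subset\RR^n$ be the set where all these polynomials are nonnegative.
\end{notation}

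There are $n(n+1)/2+1$ polynomials. Their degrees are at most $d+3$. Indeed, $X_n^2e_2$ is a polynomial of degree $d+2$; for $p\ge3$, $X_n^de_p$ is a polynomial of degree at most $d+1$; and for $1<j<n$, $X_n^2(u_j-a_{p,j})$ is a polynomial of degree $2$.

\begin{proposition}\label{prop:example}
If $S_d=\{g_1\ge0,\dots,g_m\ge0\}$ with $m=n(n+1)/2$, then some $g_i$ has degree at least $d^{n-1}$.
\end{proposition}

\begin{proof}
For $1\le p\le n$ define a polynomial map $\psi_p:\RR^p\to\RR^n$ as follows. Given $(u_1,\dots,u_p)$, put $u_j=T(u_{j-1})$ for $j>p$, and let
\[
\psi_p(u_1,\dots,u_p)=(u_1,\ u_2u_n,\ \dots,\ u_{n-1}u_n,\ u_n).
\]
The images $V_p$ of these maps satisfy $V_1\subset\cdots\subset V_n$.

Fix $p\ge2$, and use on $\RR^p$ the coordinates $\xi_j=u_j-a_{p,j}$ for $j<p$, and $\xi_p=e_p$. The hyperplane $\xi_p=0$ is mapped onto $V_{p-1}$. The polynomial $T$ is strictly increasing on $[1,\infty)$, and $T(1)=1$. So at $\xi=0$ we have $X_1+2>0$ and $X_n>0$, and also $e_q=1$ and $u_j>a_{q,j}$ for $j<q<p$. Moreover $e_q$ vanishes identically near $\xi=0$ for $q>p$.

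It follows that near $\xi=0$ the set $\psi_p^{-1}(S_d)$ is the one in Lemma~\ref{lem:local}. Hence at least $p$ of the $g_i$ vanish identically on $V_{p-1}$ but not on $V_p$. These sets of indices are disjoint for different $p$, and $2+\cdots+n=m-1$. So at most one $g_i$ does not vanish identically on $V_1$.

The last coordinate of $\psi_1(t)$ is the $(n-1)$-fold iterate of $T$, which is the Chebyshev polynomial of degree $d^{n-1}$. It has $d^{n-1}$ simple roots $\theta$ in $(-1,1)$. For every other $t\in(-1,1)$, the point $\psi_1(t)$ lies in $S_d$ if and only if its last coordinate is positive. The remaining $g_i$ is therefore nonnegative on one side of each $\theta$ and negative on the other. Thus all of $g_1,\dots,g_m$ vanish at the $d^{n-1}$ points
\[
\psi_1(\theta)=(\theta,0,\dots,0).
\]
But $(-3,0,\dots,0)\notin S_d$, so some $g_i$ is not identically zero on the $X_1$-axis. Its degree is at least $d^{n-1}$.
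\end{proof}

\section{Descriptions by layers}\label{sec:layers}

We return to Notation~\ref{not:main}. We split $\Sp\setminus S$ into layers in two ways, first by dimension and then by Hilbert function.

\subsection{Layers of decreasing dimension}

\begin{proposition}\label{prop:upper}
The set $S$ can be defined in $\Sp$ by $n(n+1)/2$ non-strict inequalities, given by even forms of degree at most $\delta^{n-1}\ell$.
\end{proposition}

\begin{proof}
Let $Z_n=\PP^n(\CC)$. For $p\ge2$ let $Z_{p-1}$ be the union of the sets $V\cap\{f_i=0\}$, where $V$ is a complex irreducible component of $Z_p$ and $f_i$ does not vanish identically on $V$. Each $Z_p$ is empty or a variety of dimension $p$. By B\'ezout's theorem, $\deg Z_p\le\delta^{n-p}$.

Fix $p\ge2$. For $I\subset\{1,\dots,s\}$ let $Z_{p,I}$ be the union of those components $V$ of $Z_p$ for which
\[
\{i\mid f_i\text{ does not vanish identically on }V\}=I.
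\]
Let $h_I$ be a sum of squares of forms, of degree at most $2\delta^{n-p}$, whose zeros on $\Sp$ are exactly the points lying on $\bigcup_{I'\ne I}Z_{p,I'}$. Whenever $I$ and $Z_{p,I}$ are nonempty, apply Proposition~\ref{prop:variety} to $Z_{p,I}$ and $(f_i)_{i\in I}$, and call the resulting forms $g_{I,1},\dots,g_{I,p}$. Summing over these $I$, put
\[
g_{p,j}=\sum_Ih_I\,g_{I,j}\qquad(1\le j\le p).
\]
These forms are nonnegative on $S$ and have degree at most $\delta^{n-p+1}\ell\le\delta^{n-1}\ell$.

Let $x\in\Sp\setminus S$ lie on $Z_p$ but not on $Z_{p-1}$, and let $I=\{i\mid f_i(x)\ne0\}$. If $f_i(x)=0$, then $f_i$ vanishes on every component of $Z_p$ through $x$. So all these components belong to $Z_{p,I}$. Hence $h_I(x)>0$, and $h_{I'}(x)=0$ for $I'\ne I$. It follows that some $g_{p,j}$ is negative at $x$.

The remaining points of $\Sp\setminus S$ lie on $Z_1$. Proposition~\ref{prop:curve} excludes them with one more inequality, of degree $O_n(\delta^{n-1}+\delta\ell)$. We have used $n+(n-1)+\cdots+2+1$ inequalities.
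\end{proof}

\subsection{Layers of decreasing Hilbert function}

Here we replace the Zariski closure by the closure with respect to forms of a fixed degree, a notion studied by Nie and Wang \cite{NW}.

\begin{proposition}\label{prop:more}
For every integer $L>n$, the set $S$ can be defined in $\Sp$ by $nL$ non-strict inequalities, given by even forms of degree at most $C(n,L)\,s\,\delta^{L/(L-n)}$.
\end{proposition}

\begin{proof}
Put $D=\lceil(2n\delta)^{L/(L-n)}\rceil$ and $d_i=\deg f_i$. Given $U\subset\Sp\setminus S$, let $U_i=U\cap\{f_i\ne0\}$. Let $\eta_i$ be the sum of the squares of a basis of the forms of degree $D$ vanishing on $U_i$. Put
\[
U_i'=U\cap\{f_i=\eta_i=0\},\qquad U'=\bigcup_iU_i'.
\]
The form $f_i$ is not a zero divisor modulo the ideal of $U_i$. So, by Lemma~\ref{lem:mac},
\[
H_{U_i'}(D)\le H_{U_i}(D)-H_{U_i}(D-d_i)\le\frac{nd_i}{D}H_U(D).
\]
Summing over $i$ gives $H_{U'}(D)\le(n\delta/D)H_U(D)$.

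For nonempty $I\subset\{1,\dots,s\}$, let $g_{I,1},\dots,g_{I,n}$ be given by Proposition~\ref{prop:variety} for $\PP^n(\CC)$ and $(f_i)_{i\in I}$. Put
\[
g_j=\sum_{I\ne\emptyset}\Big(\prod_{i\in I}f_i^2\prod_{i\notin I}\eta_i\Big)g_{I,j}\qquad(1\le j\le n).
\]
These forms are nonnegative on $S$ and have degree at most $2\delta+2sD+\delta\ell$. With the second choice of $\ell$, this is within the stated bound. At a point $x\in U\setminus U'$, the factor in parentheses is positive for $I=\{i\mid f_i(x)\ne0\}$ and zero for every other $I$. So some $g_j$ is negative at $x$.

Start with $U=\Sp\setminus S$ and carry out this construction $L$ times, replacing $U$ by $U'$ each time. The last set has Hilbert function at most $(n\delta/D)^L(2D)^n<1$ in degree $D$, so it is empty.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:more}}\label{subsec:proofs}

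Once the dimension and the numbers and degrees of the polynomials are fixed, each assertion is a first-order sentence about ordered fields. By the Tarski--Seidenberg principle we may take $\R=\RR$.

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:more}]
Homogenize each $f_i$ to the least even degree that is at least $\deg f_i$, and scale it to have absolute value at most $1$ on $\Sp$. This at most doubles $\delta$. The sign of $f_i$ at $x\in\RR^n$ is the sign of the resulting form at $(1,x)/\|(1,x)\|$. Apply Proposition~\ref{prop:upper}, respectively Proposition~\ref{prop:more}, and set $X_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take the set $S_d$ of Notation~\ref{not:example} and apply Proposition~\ref{prop:example}.
\end{proof}

\section{Annex: proofs of the lemmas on Hilbert functions}\label{sec:annex}

\begin{proof}[Proof of Lemma \ref{lem:mac}]
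Passing to an initial ideal, we may assume that $J$ is a monomial ideal. Let $\mathcal M_D$ be the set of exponents of the monomials of degree $D$ outside $J$. If $\mu\in\mathcal M_{D+1}$ and $\mu_i>0$, then lowering $\mu_i$ by one gives an element of $\mathcal M_D$. Hence
\[
(D+1)H_J(D+1)=\sum_{\mu\in\mathcal M_{D+1}}\sum_{i=0}^n\mu_i
\le\sum_{\nu\in\mathcal M_D}\sum_{i=0}^n(\nu_i+1)=(D+n+1)H_J(D).
\]
It remains to note that $1+n/(D+1)\le(1+1/D)^n$.
\end{proof}

For Lemma~\ref{lem:power} we use two known inequalities. Let $(A,\mathfrak m)$ be a Noetherian local ring of dimension $m\ge1$, and let $\mathfrak a$ be an $\mathfrak m$-primary ideal. Write $\overline{\mathfrak a}$ for its integral closure and $\mult(\mathfrak a)$ for its Hilbert--Samuel multiplicity. Lech \cite{Lech} proved that
\begin{equation}\label{eq:lech}
\mult(\mathfrak a)\le m!\;\mult(\mathfrak m)\operatorname{length}(A/\mathfrak a).
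\end{equation}
Ma, Quy and Smirnov \cite{MQS} proved that, if $A$ is formally equidimensional,
\begin{equation}\label{eq:mqs}
\operatorname{length}(A/\overline{\mathfrak a})\le\mult(\mathfrak a).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:power}]
Let $\mathfrak m=(X_0,\dots,X_n)$. If $J(\omega)$ is the unit ideal, then so is $J(\omega^K)$, and there is nothing to prove. Assume that it is proper.

On $\Sp$ we have $\max_i|x_i|\ge(n+1)^{-1/2}$, so $J(\omega):\mathfrak m=J(\omega)$. Hence some linear form is not a zero divisor modulo $J(\omega)$, and $h(D,\omega)$ is nondecreasing in $D$.

Let $A$ be the real homogeneous coordinate ring of $V$. Its localization at $\mathfrak m$ has dimension $p+1$ and multiplicity $\Delta$. It is excellent and equidimensional, hence formally equidimensional. The ideals $J(\omega)$ and $J(\omega^K)$ contain the ideal of $V$. Put $\mathfrak a=(J(\omega)+\mathfrak m^{2D})A$. By monotonicity and Lemma~\ref{lem:mac},
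\[
\dim_\RR A/\mathfrak a\le2D\,h(2D,\omega)\le2^{n+1}D\,h(D,\omega).
\]
Since $\mult(\mathfrak a^{2K})=(2K)^{p+1}\mult(\mathfrak a)$, inequalities \eqref{eq:mqs} and \eqref{eq:lech} give
\begin{equation}\label{eq:colength}
\dim_\RR A/\overline{\mathfrak a^{2K}}\le\gamma_n\,\Delta\,K^{p+1}D\,h(D,\omega).
\end{equation}

The ideal $\overline{\mathfrak a^{2K}}$ is homogeneous. Let $q$ be a form of degree $i\le2KD$ whose class lies in it. We claim that $q\in J(\omega^K)$.

For $x\in U$ and $0<t\le1$, each of finitely many homogeneous generators of $\mathfrak a$ has absolute value at most $C(\omega(x)+t^{2D})$ at the point $tx$ of the cone over $V$. Evaluating an equation of integral dependence for $q$ at $tx$, we get
\[
t^i|q(x)|\le C'\big(\omega(x)+t^{2D}\big)^{2K},
\]
with $C'$ independent of $x$ and $t$. There are three cases.
\begin{itemize}
\item If $0<\omega(x)\le1$, the choice $t^{2D}=\omega(x)$ gives $|q(x)|\le4^KC'\omega(x)^K$.
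\item If $\omega(x)=0$, letting $t\to0$ gives $q(x)=0$.
\item If $\omega(x)>1$, it is enough that $q$ is bounded on $\Sp$.
\end{itemize}
This proves the claim. Therefore
\[
KD\;h(KD,\omega^K)\le\sum_{i=KD+1}^{2KD}h(i,\omega^K)\le\dim_\RR A/\overline{\mathfrak a^{2K}},
\]
and the lemma follows from \eqref{eq:colength}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} C.~Andradas, L.~Br\"ocker and J.~M. Ruiz, \emph{Constructible Sets in Real Geometry}, Springer, 1996.

\bibitem{Av} G.~Averkov, Representing elementary semi-algebraic sets by a few polynomial inequalities: a constructive approach, arXiv:0804.2134.

\bibitem{AB} G.~Averkov and L.~Br\"ocker, Minimal polynomial descriptions of polyhedra and special semialgebraic sets, \emph{Adv. Geom.} 12 (2012); arXiv:1002.0921.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BGH} H.~Bosse, M.~Gr\"otschel and M.~Henk, Polynomial inequalities representing polyhedra, \emph{Math. Program.} 103 (2005).

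\bibitem{Br} L.~Br\"ocker, On basic semialgebraic sets, \emph{Exposition. Math.} 9 (1991).

\bibitem{BM} J.~Bur\'esi and L.~Mah\'e, Reducing inequalities with bounds, \emph{Math. Z.} 227 (1998).

\bibitem{GH} M.~Gr\"otschel and M.~Henk, The representation of polyhedra by polynomial inequalities, \emph{Discrete Comput. Geom.} 29 (2003); arXiv:math/0203268.

\bibitem{Lang} S.~Lang, On quasi algebraic closure, \emph{Ann. of Math.} 55 (1952).

\bibitem{Lech} C.~Lech, Note on multiplicities of ideals, \emph{Ark. Mat.} 4 (1960).

\bibitem{MQS} L.~Ma, P.~H. Quy and I.~Smirnov, Colength, multiplicity, and ideal closure operations, \emph{Comm. Algebra} 48 (2020); arXiv:1907.00951.

\bibitem{Mahe} L.~Mah\'e, Une d\'emonstration \'el\'ementaire du th\'eor\`eme de Br\"ocker--Scheiderer, \emph{C. R. Acad. Sci. Paris S\'er. I} 309 (1989).

\bibitem{Mar} M.~Marshall, \emph{Spaces of Orderings and Abstract Real Spectra}, Lecture Notes in Math. 1636, Springer, 1996.

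\bibitem{Mil} J.~Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} 15 (1964).

\bibitem{NW} Z.~Nie and A.~Y. Wang, Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry, arXiv:1402.3018.

\bibitem{Pf} A.~Pfister, Zur Darstellung definiter Funktionen als Summe von Quadraten, \emph{Invent. Math.} 4 (1967).

\bibitem{Sch} C.~Scheiderer, Stability index of real varieties, \emph{Invent. Math.} 97 (1989).

\end{thebibliography}

\end{document}
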